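\documentclass[oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{Thm:Main}}

\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_{\Gamma}}
\newcommand{\WG}{W_{\Gamma}}
\newcommand{\MCay}{\mathrm{Cay}(A_{\Gamma},M)}
\newcommand{\FCay}{\mathrm{Cay}(F,F^+)}

\title{Two reflections and the diameter of the Artin monoid Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Boyd, Charney, Morris-Wright and Rees that certain Artin groups have infinite diameter with respect to their positive monoids. We attach a reflection of the Coxeter group to each letter of a word, and keep only the letters attached to two suitably chosen reflections. This defines a map to a free group, where the diameter question is immediate. No solution to the word problem in an Artin group is needed. The argument applies to every Artin group of infinite type, and so it also proves the conjecture of those authors in full.
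\end{abstract}

\maketitle

\section{Introduction}\label{Section:Introduction}

Artin groups generalize braid groups in the same way that Coxeter groups generalize symmetric groups. Every braid is a positive braid times the inverse of a positive braid. In a free group of rank two, by contrast, no fixed number of positive and negative factors is enough to express all elements. This paper is concerned with deciding which of these two behaviors a given Artin group exhibits.

Let $\G$ be a finite simple graph with vertex set $X$, each edge $\{a,b\}$ of which carries an integer label $m_{ab}\geq 2$. For distinct non-adjacent vertices put $m_{ab}=\infty$. The \emph{Artin group} of $\G$ is
\[
\AG=\langle X\mid \underbrace{aba\cdots}_{m_{ab}}=\underbrace{bab\cdots}_{m_{ab}}\ \text{ for each edge }\{a,b\}\rangle ,
\]
and the \emph{Coxeter group} $\WG$ is its quotient by the relations $s^2=e$, $s\in X$. One says that $\AG$ has \emph{spherical type} or \emph{infinite type} according as $\WG$ is finite or infinite. Let $M=\AG^+$ be the submonoid of $\AG$ generated by $X$. Taking all of $M$ as a generating set gives the \emph{monoid Cayley graph} $\MCay$.

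In spherical type this graph has diameter at most two \cite{BS72,Del72}. Boyd, Charney, Morris-Wright and Rees conjectured that in infinite type its diameter is always infinite \cite[Conjecture 2.1]{BCMR}. Their main theorem \cite[Theorem 6.1]{BCMR} gives infinite diameter under each of the hypotheses (1)--(3) below. They also report that Juh\'asz has a proof for triangles labelled $(2,3,n)$ with $n\geq 6$; we have not seen that proof. We prove the following.

\begin{maintheorem}
Suppose that one of these conditions is satisfied.
\begin{enumerate}
\item Two distinct vertices of $\G$ are not adjacent.
\item Some triangle of $\G$ has all three labels at least $3$.
\item Some triangle of $\G$ has no label $3$ and at most one label $2$.
\item $\AG$ has infinite type.
\end{enumerate}
Then $\MCay$ has infinite diameter. Moreover, it contains an isometrically embedded copy of the monoid Cayley graph of the free group of rank two.
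\end{maintheorem}

Case (4) is the conjecture, of which we know no earlier proof. It contains the first three cases, but we list them since a single inner product computation handles them directly.

The proof in \cite{BCMR} first passes to subgroups on at most three generators, by means of the retraction of Godelle and Paris \cite{GP12,CP14}. It then controls the suffixes of geodesic words using the rewriting algorithms for large type \cite{HR12} and $3$-free \cite{BCM22} Artin groups. We use none of these results. Instead we fix two reflections $r,t\in\WG$, read a word as a path in the Cayley graph of $\WG$, and record in order, with their signs, the letters at which the path crosses the wall of $r$ or the wall of $t$. If no braid relation involves both walls, this record is a well-defined element of a free group. It has no more changes of sign than the word we started with, and this gives the lower bound on distances. The only result on Coxeter or Artin groups that the proof quotes is the existence and faithfulness of the geometric representation of $\WG$.

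The ingredients have precedents. The sequence of reflections of a word is classical \cite[Ch.~IV, \S1.4]{Bou68}, and the signed numbers of wall crossings, with their order forgotten, describe the abelianization of the pure Artin group (see \cite[Lemma 1.12]{DH16}). The closest construction is the retraction mentioned above, which Blufstein and Paris \cite{BP23} made explicit on words. In the form given by Godelle \cite{God22} and by Digne, Godelle and Michel \cite{DGM24}, it keeps those letters whose reflections lie in a standard parabolic subgroup. Our Lemma~\ref{Lem:Map} is checked along the lines of \cite[Proposition 2.6]{God22}, and the idea of comparing monoid Cayley graphs through a sign-preserving map comes from \cite[Proposition 2.2]{BCMR}. What we add is the choice to keep just two reflections, which need not generate a parabolic subgroup. The target is then free even when $\G$ is a complete graph.

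Section~\ref{Section:monoidCayley} fixes notation and treats the free group. In Section~\ref{Section:criterion} we show that one suitable pair of reflections forces infinite diameter, and in Section~\ref{Section:reflections} we find such a pair. Section~\ref{Section:conclusions} assembles the main theorem.

\section{The monoid Cayley graph}\label{Section:monoidCayley}

By a \emph{word} we mean a string of letters from $X\cup X^{-1}$. A \emph{block} of a word is a maximal nonempty run of consecutive letters of the same sign. Deleting letters from a word cannot increase its number of blocks.

Two elements $g,h\in\AG$ are adjacent in $\MCay$ when $g^{-1}h\in M\cup M^{-1}$. Hence the distance $|g|_M$ from $e$ to $g$ is the least number of blocks in a word representing $g$, and the distance from $g$ to $h$ is $|g^{-1}h|_M$.

Let $F$ be the free group on $x,y$, with positive monoid $F^+$. The reduced word for $f\in F$ is obtained from any other word for $f$ by deleting letters. Therefore
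\begin{equation}\label{Eq:Free}
|f|_{F^+}=\text{the number of blocks in the reduced word for }f.
\end{equation}
In particular $|(xy^{-1})^n|_{F^+}=2n$ for $n\geq 0$, so $\FCay$ has infinite diameter.

\section{A criterion for infinite diameter}\label{Section:criterion}

A \emph{reflection} is a conjugate in $\WG$ of an element of $X$. Our criterion is that $\WG$ contains a pair of the following kind.

\begin{definition}
Two reflections are \emph{separated} if they are distinct and there is no subgroup $v\langle a,b\rangle v^{-1}$ of $\WG$, with $v\in\WG$ and $\{a,b\}$ an edge of $\G$, that contains them both.
\end{definition}

Conjugating both members of a separated pair by the same element gives a separated pair.

\subsection{A map to the free group}

In a word $w=s_1^{\epsilon_1}\cdots s_k^{\epsilon_k}$, where $s_i\in X$ and $\epsilon_i=\pm1$, the \emph{reflection of the $i$th letter} is
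\[
r_i=(s_1\cdots s_{i-1})\,s_i\,(s_1\cdots s_{i-1})^{-1}\in\WG .
\]
It depends only on $s_i$ and on the image in $\WG$ of the preceding prefix. Given separated reflections $r,t$, define $\phi(w)\in F$ by replacing the $i$th letter with $x^{\epsilon_i}$ if $r_i=r$, replacing it with $y^{\epsilon_i}$ if $r_i=t$, and deleting it otherwise.

\begin{lemma}\label{Lem:Map}
The element $\phi(w)$ depends only on the element of $\AG$ represented by $w$. The resulting map of sets $\phi\colon\AG\to F$ satisfies $|\phi(g)|_{F^+}\leq|g|_M$ for all $g\in\AG$.
\end{lemma}

\begin{proof}
Two words for the same element of $\AG$ are related by a sequence of moves, each of which inserts or deletes a subword $s^{\epsilon}s^{-\epsilon}$, or exchanges the two sides of a defining relation. A move preserves the image in $\WG$ of the subword concerned, so the letters outside that subword keep their reflections. It remains to compare the contributions of the subword itself. Let $v\in\WG$ be the image of the prefix preceding it.

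Both letters of $s^{\epsilon}s^{-\epsilon}$ have reflection $vsv^{-1}$. So either both are deleted, or their replacements cancel in $F$.

Now let $\{a,b\}$ be an edge with label $m$. The letters of $aba\cdots$ and of $bab\cdots$ have reflections
\[
v(ab)^jav^{-1}\qquad\text{and}\qquad v(ba)^jbv^{-1}=v(ab)^{m-1-j}av^{-1}\qquad(j=0,\dots,m-1)
\]
respectively. Thus the second list is the first in reverse order. It lies in $v\langle a,b\rangle v^{-1}$, so at most one of $r,t$ occurs in it. As all the letters are positive, the two sides contribute the same power of a single generator of $F$. This proves the first assertion.

For the second, apply $\phi$ to a word for $g$ with $|g|_M$ blocks. Each letter is either deleted or replaced by a letter of the same sign, so the number of blocks does not increase.
\end{proof}

\subsection{Sufficiency of the criterion}

We next produce elements on which $\phi$ can be read off.

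\begin{theorem}\label{Thm:Criterion}
If $\WG$ contains a separated pair of reflections, then there are $p,q\in M$ such that the homomorphism $\iota\colon F\to\AG$ with $\iota(x)=p$ and $\iota(y)=q$ satisfies $|\iota(f)|_M=|f|_{F^+}$ for all $f\in F$.
\end{theorem}

\begin{proof}
After conjugation, a separated pair takes the form $r=a$, $t=ubu^{-1}$, where $a,b\in X$ (possibly equal) and $u$ is a positive word (possibly empty). Among all triples $(a,u,b)$ that give a separated pair, choose one with $u$ as short as possible, and define $\phi$ using this pair.

No letter of $u$ has reflection $r$ or $t$. Indeed, write $u=u'su''$ with $s\in X$. If this letter $s$ had reflection $t$, then $(a,u',s)$ would be a shorter choice. If it had reflection $r$, then conjugating $r,t$ by $(u's)^{-1}$ would give the pair $s$, $u''b(u'')^{-1}$, and $(s,u'',b)$ would be a shorter choice.

Write $u=s_1\cdots s_k$, let $r_1,\dots,r_k$ be the reflections of its letters, and put
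\[
p=a^2,\qquad q=s_1\cdots s_k\,b^2\,s_k\cdots s_1 .
\]
The letters of $p^{\pm1}$ have reflections $r,r$, and those of $q^{\pm1}$ have reflections $r_1,\dots,r_k,t,t,r_k,\dots,r_1$. Hence $\phi(p^{\pm1})=x^{\pm2}$ and $\phi(q^{\pm1})=y^{\pm2}$. These four words are trivial in $\WG$, so their letters keep the same reflections when the words are concatenated. It follows that $\phi(\iota(f))$ is obtained by doubling each letter of the reduced word for $f$. Doubling gives a reduced word with the same number of blocks. By \eqref{Eq:Free} and Lemma~\ref{Lem:Map},
\[
|f|_{F^+}=|\phi(\iota(f))|_{F^+}\leq|\iota(f)|_M .
\]
The opposite inequality holds because $\iota(F^+)\subseteq M$.
\end{proof}

\section{Finding separated reflections}\label{Section:reflections}

We recall the geometric representation \cite[\S\S5.3--5.4]{Hum90}. Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in X}$, and let $B$ be the symmetric bilinear form with $B(\alpha_s,\alpha_s)=1$ and $B(\alpha_a,\alpha_b)=-\cos(\pi/m_{ab})$ for $a\neq b$, where $\pi/\infty=0$. Then $s(z)=z-2B(z,\alpha_s)\alpha_s$ defines a faithful linear action of $\WG$ on $V$ that preserves $B$.

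A reflection $r=vsv^{-1}$ therefore acts by $r(z)=z-2B(z,\alpha_r)\alpha_r$, where $\alpha_r=\pm v(\alpha_s)$. This vector, the \emph{root} of $r$, is determined by $r$ up to sign, since it spans the image of $r-1$ and $B(\alpha_r,\alpha_r)=1$. We fix a sign for each $r$, keeping the basis vectors as the roots of the generators. By faithfulness, two distinct reflections have linearly independent roots.

\begin{lemma}\label{Lem:Angles}
There is a finite subset $C$ of the open interval $(-1,1)$ such that $B(\alpha_r,\alpha_t)\in C$ whenever $r,t$ are distinct reflections that are not separated.
\end{lemma}

\begin{proof}
Conjugating the pair does not change $|B(\alpha_r,\alpha_t)|$, so we may assume that $r,t\in\langle a,b\rangle$ for an edge $\{a,b\}$. There are finitely many such pairs, because $\G$ is finite and $\langle a,b\rangle$ is a finite dihedral group. Let $P$ be the plane spanned by $\alpha_a,\alpha_b$. The group $\langle a,b\rangle$ preserves $P$ and acts trivially on $V/P$, so $\alpha_r,\alpha_t\in P$. Since $|B(\alpha_a,\alpha_b)|<1$, the form $B$ is positive definite on $P$. Thus $\alpha_r,\alpha_t$ are independent unit vectors in a Euclidean plane, and $|B(\alpha_r,\alpha_t)|<1$.
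\end{proof}

\subsection{Missing edges and triangles}

\begin{lemma}\label{Lem:Triangles}
Under any of the conditions (1)--(3) of the main theorem, $\WG$ contains a separated pair of reflections.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Angles}, it suffices to find distinct reflections $r,t$ with $|B(\alpha_r,\alpha_t)|\geq1$. In case (1), take the two non-adjacent vertices. In cases (2) and (3), name the vertices of the triangle $a,b,c$ so that the edge labelled $2$, if there is one, is $\{a,c\}$. Take $r=a$ and $t=bcb$. Then $\alpha_t=\pm(\alpha_c+2\cos(\pi/m_{bc})\alpha_b)$, so $r\neq t$ and
\[
|B(\alpha_r,\alpha_t)|=\cos\frac{\pi}{m_{ac}}+2\cos\frac{\pi}{m_{ab}}\cos\frac{\pi}{m_{bc}} .
\]
In case (2) this is at least $\frac12+2\cdot\frac12\cdot\frac12=1$. In case (3) we have $m_{ab},m_{bc}\geq4$, so it is at least $0+2\cdot\frac1{\sqrt2}\cdot\frac1{\sqrt2}=1$.
\end{proof}

\begin{remark}
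In Theorem~\ref{Thm:Criterion}, the minimality of $u$ served only to ensure that no letter of $u$ has reflection $r$ or $t$. The triple $(a,b,c)$ above has this property, as $b$ differs from both $a$ and $bcb$ in $\WG$. So in cases (2) and (3) we may take $p=a^2$ and $q=bc^2b$, which gives
\[
\bigl|(a^2b^{-1}c^{-2}b^{-1})^n\bigr|_M=2n\qquad\text{for all }n\geq0 .
\]
\end{remark}

\subsection{Arbitrary infinite type}

The theorem of \cite{BCMR} is proved at this point, and the conjecture takes one more lemma. The lemma is known: it follows from the bound of Niblo and Reeves on the size of a family of pairwise crossing walls \cite{NR03}. We give a direct proof. The device of exploiting a finite set of inner products of roots is familiar from the work of Brink and Howlett \cite{BH93}.

\begin{lemma}\label{Lem:Infinite}
If $\WG$ is infinite, then it contains a separated pair of reflections.
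\end{lemma}

\begin{proof}
If the $i$th and $j$th letters of a word $s_1\cdots s_k$ have the same reflection, with $i<j$, then $s_i\cdots s_j=s_{i+1}\cdots s_{j-1}$ in $\WG$. So the letters of a shortest word for an element of $\WG$ have distinct reflections. Such words can be arbitrarily long, and hence there are infinitely many reflections.

Suppose that no pair is separated. By Lemma~\ref{Lem:Angles}, for every reflection $r$ the linear form $B(\alpha_r,\cdot)$ sends each basis vector into the finite set $C\cup\{1\}$. Only finitely many linear forms do this, so two distinct reflections $r,t$ give the same form. Then $B(\alpha_r,\alpha_t)=B(\alpha_t,\alpha_t)=1\notin C$, contradicting Lemma~\ref{Lem:Angles}.
\end{proof}

\section{Conclusions}\label{Section:conclusions}

\begin{theorem}\label{Thm:Main}
Suppose that one of these conditions is satisfied.
\begin{enumerate}
\item Two distinct vertices of $\G$ are not adjacent.
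\item Some triangle of $\G$ has all three labels at least $3$.
\item Some triangle of $\G$ has no label $3$ and at most one label $2$.
\item $\AG$ has infinite type.
\end{enumerate}
Then $\MCay$ has infinite diameter. Moreover, it contains an isometrically embedded copy of the monoid Cayley graph of the free group of rank two.
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:Triangles} or Lemma~\ref{Lem:Infinite} provides a separated pair. The map $\iota$ of Theorem~\ref{Thm:Criterion} is a homomorphism that preserves distance from the identity, so it embeds $\FCay$ isometrically in $\MCay$. By \eqref{Eq:Free}, $\FCay$ has infinite diameter.
\end{proof}

Thus $\MCay$ is bounded exactly when $\AG$ has spherical type. In infinite type, $\MCay$ is quasi-isometric to the coned-off Deligne complex of $\AG$ \cite[Theorem 3.2]{BCMR}, so that complex also has infinite diameter.

\end{document}
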